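# A short proof of Widdows's ellipticity theorem for the quaternionic double complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Widdows split the de Rham complex of a quaternionic manifold into a double complex and determined exactly where its rows are elliptic. We give a short, self-contained proof of the full theorem. A harmonic element of weight $r\ge1$ in the symbol complex is shown to satisfy $N\alpha=(r+2)\alpha$, where $N$ counts how many of three fixed covectors occur in a monomial. Since $N\le3$, the symbol complex is exact in all weights $r\ge2$. The argument also gives the symbol cohomology in weights $0$ and $1$.

## 1. Introduction

### The theorem

Let $M$ be a manifold of dimension $4n$ with an $\mathrm{Sp}(1)\mathrm{GL}(n,\mathbb H)$-structure that admits a torsion-free connection. For $n\ge2$ this is the definition of a quaternionic manifold. For $n=1$ it means an oriented conformal manifold; the self-duality assumed in [Wi] will not be needed.

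The group $\mathrm{Sp}(1)$ of unit quaternions acts on each cotangent space, and hence on forms. Let $V_r$ be its irreducible complex representation of dimension $r+1$. Let $E_{m,r}\subset\Lambda^mT^*M$ be the subbundle whose complexification is the sum of all copies of $V_r$. Its elements, including zero, are said to have *weight* $r$. We put $E_{m,-1}=0$.

A complex of differential operators is *elliptic at* a term if its symbol sequence is exact there for every nonzero real covector.

**Theorem** (Widdows [Wi, Theorems 4.3 and 5.1]).

**(a)** *The exterior derivative splits as $d=\mathcal D+\overline{\mathcal D}$, where*
$$\mathcal D:\Gamma(E_{m,r})\to\Gamma(E_{m+1,r+1}),\qquad \overline{\mathcal D}:\Gamma(E_{m,r})\to\Gamma(E_{m+1,r-1}),$$
*and $\mathcal D^2=\mathcal D\overline{\mathcal D}+\overline{\mathcal D}\mathcal D=\overline{\mathcal D}{}^2=0$.*

**(b)** *For $0\le k\le2n$, consider the row*
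$$0\to\Gamma(E_{2k,0})\xrightarrow{\mathcal D}\Gamma(E_{2k+1,1})\xrightarrow{\mathcal D}\cdots\xrightarrow{\mathcal D}\Gamma(E_{2n+k,2n-k})\to0 .$$

- *For $k=0$ it is elliptic at every term.*
- *For $k=1$ it fails to be elliptic exactly at $E_{3,1}$.*
- *For $k\ge2$ it fails to be elliptic exactly at $E_{2k,0}$ and $E_{2k+1,1}$.*

For $k=2n$ the row has the single term $E_{4n,0}$, and the assertion concerns that term only.

### Previous work

Part (a) already has a short proof in [Wi], which we include for completeness. The difficulty lies in (b).

The row $k=0$ is Salamon's elliptic complex [S]. Verbitsky [V] describes it in terms of two Dolbeault operators when $M$ is hypercomplex. Other families of elliptic complexes on quaternionic manifolds are treated by Baston [B], Čap and Souček [ČS], and Wang [Wa].

The only earlier proof of (b) for all rows that I know of is the original one [Wi, §5]. It has four stages:

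1. Split $E_{m,r}$ into ten summands adapted to a covector.
2. Derive five systems of linear equations, the "Lie in conditions", describing membership in these summands.
3. Break the symbol sequence into three families of short sequences and compute the dimensions of their terms.
4. Prove exactness for each family, and give counterexamples in weights $0$ and $1$.

### What is new

The contribution of this paper is the proof of (b) in Section 3. Two lemmas of a few lines each replace the summands, the linear systems and the short sequences. They apply to all rows at once, and exactness is proved without counting dimensions.

Three ingredients come from [Wi]: singling out the quaternionic line of the covector, expanding the Casimir operator by the Leibniz rule, and the forms that witness non-ellipticity. All three are worked out here, and no result of [Wi] is assumed. Harmonic representatives and the wedge–contraction identity are classical.

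The two new steps are these:

- Contracting the Casimir identity turns it into an eigenvalue equation for a counting operator (Lemma 1).
- This equation can be applied first to the contraction of a harmonic form, and then to the form itself (Lemma 2).

The proof also shows that Widdows's counterexamples account for the whole symbol cohomology.

## 2. Weights and the double complex

Fix $x\in M$ and put $W=T_x^*M$. The quaternions $i,j,k$ act on $W$ by complex structures $I_1,I_2,I_3$ with $I_1I_2=I_3$. Extend them to $\Lambda W$ **as derivations**. This is the action of the Lie algebra $\mathfrak{sp}(1)$, with Casimir operator
$$C=-(I_1^2+I_2^2+I_3^2).$$

We use only the following textbook facts about $\mathrm{Sp}(1)=\mathrm{SU}(2)$; see, for example, [FH].

- Every finite-dimensional complex representation is a direct sum of copies of the $V_r$.
- On $V_r$, the operator $C$ is the scalar $r(r+2)$, and $I_1$ has the simple eigenvalues $ir,\ i(r-2),\dots,-ir$.
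- $V_1\otimes V_r\cong V_{r+1}\oplus V_{r-1}$, where $V_{-1}=0$.

Thus $\alpha$ has weight $r$ if and only if $C\alpha=r(r+2)\alpha$. The forms of weight $0$ are the invariant forms.

Since $W$ has weight $1$ and the wedge product is equivariant, the third fact gives:
$$\text{wedging with a covector sends weight } r \text{ into the sum of weights } r+1 \text{ and } r-1. \tag{1}$$

**Proof of (a).** The weight spaces are preserved by $\mathrm{Sp}(1)\mathrm{GL}(n,\mathbb H)$, because its two factors commute. They therefore define subbundles, which are preserved by the given torsion-free connection $\nabla$. In local coordinates,
$$d\alpha=\sum_j dx^j\wedge\nabla_{\partial_j}\alpha .$$
So (1) gives $d=\mathcal D+\overline{\mathcal D}$. The three identities are the weight components of $d^2=0$. ∎

We also record which weights occur. On forms of type $(p,q)$ with respect to $I_1$, the derivation $I_1$ acts as $i(p-q)$. Hence $E_{m,r}=0$ unless $m=2k+r$ with $0\le k\le k+r\le2n$. This explains where the rows end.

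The dimension of the space of invariants is the multiplicity of the eigenvalue $0$ of $I_1$ minus that of the eigenvalue $2i$. So for $l\ge0$ and $0\le j\le2l$,
$$\dim(\Lambda^{2j}\mathbb H^l)^{\mathrm{Sp}(1)}
=\binom{2l}{j}^2-\binom{2l}{j+1}\binom{2l}{j-1}
=\frac{2l+1}{(j+1)(2l+1-j)}\binom{2l}{j}^2>0. \tag{2}$$
We need (2) only to see that ellipticity does fail at the stated terms.

## 3. Proof of (b)

From now on $E_{m,r}$ denotes the fibre at $x$. Fix $0\ne\xi\in W$. The symbol of $d$ is $\alpha\mapsto\xi\wedge\alpha$. So the symbol $\sigma$ of $\mathcal D$ sends a form $\alpha$ of weight $r$ to the component of weight $r+1$ of $\xi\wedge\alpha$. It satisfies $\sigma^2=0$.

### Notation

Identify $W$ with $\mathbb H^n$ by a quaternionic basis beginning with $\xi$, and use the standard inner product. The $I_a$ are then skew-adjoint on $\Lambda W$. Hence $C$ is self-adjoint, and different weights are orthogonal.

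The covectors
$$e^0=\xi,\qquad e^1=I_1\xi,\qquad e^2=I_2\xi,\qquad e^3=I_3\xi$$
are orthonormal. Let $W'\cong\mathbb H^{n-1}$ be their orthogonal complement. We write $e^{123}=e^1\wedge e^2\wedge e^3$ and $e^{0123}=\xi\wedge e^{123}$.

Let $\iota_a$ be contraction with $e^a$, that is, the adjoint of $e^a\wedge$. Put $\iota=\iota_0$. By (1) and adjointness, $\iota$ also sends weight $r$ into the sum of weights $r\pm1$.

Taking adjoints in the Leibniz rule $I_a(\xi\wedge\beta)=e^a\wedge\beta+\xi\wedge I_a\beta$ gives
$$\iota I_a=I_a\iota-\iota_a\qquad(a=1,2,3). \tag{3}$$

Finally, put
$$N=\sum_{a=1}^3e^a\wedge\iota_a .$$
This operator multiplies a monomial in the orthonormal basis by the number of the factors $e^1,e^2,e^3$ that it contains. Its eigenvalues are therefore $0,1,2,3$.

### Harmonic forms

Call $\alpha\in E_{m,r}$ *harmonic* if it lies in $\ker\sigma$ and is orthogonal to $\operatorname{im}\sigma$. The space $\mathcal H_{m,r}$ of harmonic forms is isomorphic to the symbol cohomology $\ker\sigma/\operatorname{im}\sigma$ at $E_{m,r}$.

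For $\eta\in E_{m-1,r-1}$ we have $\langle\sigma\eta,\alpha\rangle=\langle\xi\wedge\eta,\alpha\rangle=\langle\eta,\iota\alpha\rangle$. Thus
$$\alpha\text{ is harmonic}\iff \xi\wedge\alpha\text{ has weight }r-1\ \text{ and }\ \iota\alpha\text{ has weight }r+1. \tag{4}$$

### The two lemmas

**Lemma 1.** *Let $\beta$ have weight $r\ge1$. Suppose that $\xi\wedge\beta$ has weight $r-1$ and that $\iota\beta=0$. Then*
$$N\beta=(r+2)\beta .$$
*In particular, $\beta=0$ if $r\ge2$.*

*Proof.* The Leibniz rule and $I_a^2\xi=-\xi$ give
$$C(\xi\wedge\beta)=3\,\xi\wedge\beta+\xi\wedge C\beta-2\sum_{a=1}^3e^a\wedge I_a\beta .$$
Substituting $C\beta=r(r+2)\beta$ and $C(\xi\wedge\beta)=(r^2-1)\,\xi\wedge\beta$, we obtain
$$\sum_{a=1}^3e^a\wedge I_a\beta=(r+2)\,\xi\wedge\beta .$$
Now apply $\iota$ and use $\iota\beta=0$. The right side becomes $(r+2)\beta$. By (3), the left side becomes
$$-\sum_{a=1}^3e^a\wedge\iota I_a\beta=\sum_{a=1}^3e^a\wedge\iota_a\beta=N\beta .$$
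The last assertion holds because $N$ has no eigenvalue greater than $3$. ∎

**Lemma 2.** *If $\alpha$ is harmonic of weight $r\ge1$, then $\iota\alpha=0$ and $N\alpha=(r+2)\alpha$.*

*Proof.* Put $\beta=\iota\alpha$, so that $\iota\beta=0$. By (4), $\beta$ has weight $r+1$ and $\xi\wedge\alpha$ has weight $r-1$. Hence
$$\xi\wedge\beta=\alpha-\iota(\xi\wedge\alpha)$$
has no component of weight $r+2$. By (1), it has weight $r$.

Lemma 1, applied to $\beta$ in weight $r+1\ge2$, gives $\beta=0$. So $\iota\alpha=0$, and Lemma 1 now applies to $\alpha$ itself. ∎

### The symbol cohomology

Let $P^s$ be the space of invariant forms in $\Lambda^sW'$, with $P^s=0$ for $s<0$.

**Proposition.** *For every $m$,*
$$\mathcal H_{m,r}=0\quad(r\ge2),\qquad
\mathcal H_{m,1}=e^{123}\wedge P^{m-3},\qquad
\mathcal H_{m,0}=e^{0123}\wedge P^{m-4}.$$

*Proof.* The case $r\ge2$ is immediate from Lemma 2, since $r+2>3$.

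For the other two cases, note that $e^{0123}$ is invariant, being the volume form of the quaternionic line $\mathbb H\xi$. So for $\gamma\in\Lambda W'$, the form $e^{0123}\wedge\gamma$ is invariant if and only if $\gamma$ is.

*Weight 1.* Let $\alpha$ be harmonic. Lemma 2 gives $\iota\alpha=0$ and $N\alpha=3\alpha$, which means that $\alpha=e^{123}\wedge\gamma$ with $\gamma\in\Lambda W'$. By (4), $\xi\wedge\alpha=e^{0123}\wedge\gamma$ is invariant, so $\gamma$ is invariant. Conversely, for invariant $\gamma\in\Lambda W'$, the form $e^{123}\wedge\gamma=\iota(e^{0123}\wedge\gamma)$ has weight $1$ and satisfies (4).

*Weight 0.* An invariant form $\alpha$ is harmonic if and only if $\xi\wedge\alpha=0$. Applying $I_a$ to this equation gives $e^a\wedge\alpha=0$ for $a=1,2,3$. So $\alpha=e^{0123}\wedge\gamma$ with $\gamma\in\Lambda W'$, and $\gamma$ is invariant. Conversely, every such form is invariant and is killed by $\xi\wedge$. ∎

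**End of the proof of (b).** By the Proposition, the symbol cohomology of row $k$ is isomorphic to $P^{2k-4}$ at $E_{2k,0}$, is isomorphic to $P^{2k-2}$ at $E_{2k+1,1}$, and vanishes at every other term.

By (2) with $l=n-1$, and because $\dim W'=4n-4$, we have $P^{2j}\ne0$ exactly when $0\le j\le2n-2$. Hence, for every $x$ and every $\xi\neq0$, exactness fails precisely

- at $E_{2k,0}$ for $2\le k\le2n$, and
- at $E_{2k+1,1}$ for $1\le k\le2n-1$.

This is (b). ∎
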